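\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=.85in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\ap}{\alpha'}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{\bfseries Massless Radiation in the Eikonal Scattering\\ of Two D0-branes to All Orders in $\ap$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the annulus amplitude for the emission of any massless boson of type IIA string theory in the scattering of two D0-branes, exactly in $\ap$ and in the relative velocity. It is a double integral of theta functions, with no sum over spin structures. We show that it equals the classical five--point amplitude of eleven--dimensional gravity times two Gamma--function form factors, plus a remainder. The remainder is exponentially suppressed at large impact parameter and vanishes as $\ap\to0$ at fixed momentum transfer. The field--theory limit therefore agrees with the worldline calculation also for the terms localized at zero impact parameter, which were left open by Di Vecchia and Maskalaniec. We also compute the first string correction, a contact term of order $\ap$.
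\end{abstract}

\tableofcontents

\section{Introduction}

Two D0-branes that pass each other radiate closed strings. At leading order in the string coupling the process is described by an annulus with one boundary on each brane and one vertex operator in the bulk. The elastic amplitude was obtained by Bachas~\cite{Bachas} and rederived with boundary states in Ref.~\cite{Billo}. Hussain, Iengo, N\'u\~nez and Scrucca~\cite{HINS} wrote the amplitude for NS--NS emission as a sum over spin structures and evaluated it for long cylinders. Background fields were added in Ref.~\cite{DK}.

Recently Di Vecchia and Maskalaniec~\cite{DVM} gave product formulas for each spin structure and performed the GSO projection in the field--theory limit. They showed that graviton and dilaton emission agree with a worldline calculation for impact parameter $b\neq0$. The terms independent of the momentum transfer $q$, which are localized at $b=0$, did not agree. They asked whether the short cylinders omitted from their limit restore the agreement, and noted that light open strings might prevent it.

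In this paper we answer this question for the type IIA string by treating the whole annulus at finite $\ap$. Our results are the following.
\begin{enumerate}
\item The amplitude for every massless boson is given by the closed formula \eqref{main}. It includes the R--R one--form, whose emission was not considered in Refs.~\cite{HINS,DVM}. The Kalb--Ramond field and the R--R three--form are not emitted.
\item As $\ap\to0$ at fixed $q$, the amplitude tends to the complete worldline amplitude, including its $q$--independent terms. The graviton, dilaton and one--form amplitudes are the components of one eleven--dimensional amplitude.
\item All long--range string corrections are obtained by multiplying this amplitude by two explicit form factors, Eqs.~\eqref{decomp} and \eqref{largeb}.
\item In momentum space the first correction is of order $\ap$. It is the contact term \eqref{firstcorr}.
\end{enumerate}
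We use the light--cone boundary states of Refs.~\cite{GG,MSS}, which make the sum over spin structures unnecessary. The twisted bosonic propagators were found in Ref.~\cite{HINS}, and we also take from there an integration by parts at fixed length of the cylinder. The form factors are those of the disk two--point function~\cite{disk}, and they appear in the long--cylinder integrals of Ref.~\cite{DVM}. What is new is the closed form of the integrand and the control of the integral over the whole moduli space.

Sect.~\ref{sec:amp} contains the string amplitude, its integration contour and its open--string form. Its field--theory limit is the subject of Sect.~\ref{sec:ft}, and the string corrections are given in Sect.~\ref{sec:corr}. We conclude in Sect.~\ref{sec:concl}. The amplitude is derived in App.~\ref{app:amp}. In App.~\ref{app:limits} we study its integrand at the boundaries of moduli space, and in App.~\ref{app:rem} we estimate the integrals.

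\section{String amplitude}
\label{sec:amp}

Here we state the amplitude and the properties that we need later. The calculations are in the appendices.

\subsection{Kinematics}

The branes have masses $m_i$ and velocities $u_i$, with $u_i^2=-1$ and $\gamma=-u_1\cdot u_2=\cosh v$, $v>0$. The subscript $\perp$ refers to the eight directions orthogonal to $u_1$ and $u_2$, and $\kappa^2=8\pi G_{10}$. Juxtaposed vectors denote a tensor product. We define unit vectors $d_i$ and null vectors $e_\pm$ by
\begin{equation}
u_2=\gamma u_1+\sinh v\,d_1,\qquad u_1=\gamma u_2+\sinh v\,d_2,\qquad e_\pm=u_1\mp d_1 .
\end{equation}
The boundary conditions are encoded in the reflections $D_i=\eta+2u_iu_i$. Their product $\Lambda=D_1D_2$ is a boost, with $\Lambda e_\pm=e^{\pm2v}e_\pm$.

As in Ref.~\cite{DVM}, the emitted particle has momentum $-k$, with $k^2=0$, and the amplitude at impact parameter $b$ is
\begin{equation}
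A(b)=\int\frac{d^8q_\perp}{(2\pi)^8}\,e^{iq\cdot b}\,\cM,\qquad r=q+k,\qquad u_2\cdot q=u_1\cdot r=0 .
\label{FT}
\end{equation}
We also use
\begin{equation}
\omega_i=-u_i\cdot k,\qquad \beta_i=\ap\omega_i^2,\qquad p=\tfrac12(q+r),\qquad P=\omega_2u_1-\omega_1u_2 .
\end{equation}
Note that $k\cdot P=0$ and $2k\cdot q=r^2-q^2$. For real $k\neq0$ both $q^2=q_\perp^2+\omega_1^2/\sinh^2v$ and $r^2=r_\perp^2+\omega_2^2/\sinh^2v$ are positive. A symmetric tensor $\epsilon_{\mu\nu}$ describes the graviton and the dilaton, and a vector $C_\mu$ describes the R--R one--form. Both are transverse and canonically normalized.

\subsection{Emission amplitude}

Let $s$ and $t$ be the distances of the vertex from the first and the second boundary, and set
\begin{equation}
\ell=s+t,\qquad x=e^{-s},\qquad y=e^{-t},\qquad \rho=xy .
\end{equation}
In the variables of Ref.~\cite{DVM}, $x=|z|^2$ and $\rho=|w|^2$. We need the normalized odd theta function, its logarithmic derivative and the Kronecker function,
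\begin{gather}
E(a)=2\sinh\frac a2\prod_{n\geq1}\frac{(1-\rho^ne^a)(1-\rho^ne^{-a})}{(1-\rho^n)^2},\\
\zeta(a)=\partial_a\log E(a),\qquad \Omega(s,a)=\frac{E(s+a)}{E(s)E(a)} .
\end{gather}
The elastic eikonal phase~\cite{Bachas} is, in momentum space,
\begin{equation}
\chi(q_\perp)=\frac{\kappa^2m_1m_2\,\ap}{8}\int_\cC d\ell\;Z\,e^{-\ap\ell q_\perp^2/4},\qquad Z=\frac{E(v)^4}{E(2v)} ,
\label{elastic}
\end{equation}
where the contour $\cC$ runs from $0$ to $\infty$ and is specified below. We write $Z'=\partial_vZ$. For long cylinders $Z$ tends to $Z_\infty=2(\gamma-1)^2/\sinh v$.

The emission amplitude is
\begin{equation}
\cM=\kappa^3m_1m_2\Big(\frac{\ap}{4}\Big)^2\int_\cC d\ell\;Z\int_0^\ell ds\;e^{-\ap\cG}\,\cT,\qquad
\cT=\epsilon_{\mu\nu}T^{\mu\nu}+\sqrt2\,C_\mu J^\mu ,
\label{main}
\end{equation}
where
\begin{align}
T&=VV-(k\cdot V)\,K+2(k\cdot N)^2\,\eta,\label{T}\\
J&=2\big[(k\cdot N)\,V-(k\cdot V)\,N\big].\label{J}
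\end{align}
The tensor $K$ and the vectors $N$ and $V$ are
\begin{align}
K&=\big(\zeta(s)-\tfrac12\big)\eta_\perp+\tfrac12\big[\Omega(s,-2v)\,e_+e_++\Omega(s,2v)\,e_-e_-\big],\label{K}\\
N&=\tfrac12\big[\Omega(s,-v)\,e_++\Omega(s,v)\,e_-\big],\label{N}\\
V&=p_\perp+Kk-\frac{Z'}{2Z}\,\frac{P}{\sinh v}.\label{V}
\end{align}
The Koba--Nielsen exponent is
\begin{equation}
\cG=\frac{s\,r^2+t\,q^2}{4}-\sum_{n\geq1}\frac1{2n}\,k\cdot\big(x^nG_{1,n}+y^nG_{2,n}-2G_{0,n}\big)k ,
\label{G}
\end{equation}
with
\begin{equation}
G_{1,n}=(1-\rho^n\Lambda)^{-1}D_1,\qquad G_{2,n}=(1-\rho^n\Lambda^{-1})^{-1}D_2,\qquad G_{0,n}=\rho^n\Lambda(1-\rho^n\Lambda)^{-1}.
\label{Gn}
\end{equation}
The amplitudes for the Kalb--Ramond field and the R--R three--form vanish.

Under the exchange of the branes,
\begin{equation}
u_1\leftrightarrow u_2,\qquad q\leftrightarrow-r,\qquad s\leftrightarrow t ,
\label{exchange}
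\end{equation}
$K$, $N$ and $V$ change sign, while $\cG$ and $\cT$ are invariant. This is seen from the series \eqref{series}. The same series give, at fixed $\ell$,
\begin{equation}
\partial_s\cG=\tfrac12\,k\cdot V .
\label{dG}
\end{equation}
Gauge invariance follows at once. We have $k\cdot J=0$, and $k_\mu T^{\mu\nu}=(k\cdot V)(V-Kk)^\nu$ up to a term along $k^\nu$. Since $V-Kk$ does not depend on $s$, the gauge variation is a total derivative.

\subsection{Integration contour and open--string channel}
\label{sec:contour}

The integrand is singular at $\ell=(2v+2\pi ij)/n$, with $j\in\mathbb Z$ and $n\geq1$. The real singularities are due to open--string pair creation. We pass below them, which is the prescription that gives the elastic phase a positive imaginary part~\cite{Bachas}. To be precise, choose $\ell_0>2v$ and $0<\delta<\pi/(v\ell_0)$. Then $\cC=\cC_0\cup[\ell_0,\infty)$, where along $\cC_0$ the variable $1/\ell$ moves on straight lines from $\infty+i\delta$ to $1/\ell_0+i\delta$ and then to $1/\ell_0$. The non--real singularities have $|\arg\ell|\geq\arctan(\pi/v)$ and lie beyond this contour.

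The inner integral runs along $s=\xi\ell$, $0\leq\xi\leq1$. Its integrand behaves as $\xi^{-1-\beta_1}$ and $(1-\xi)^{-1-\beta_2}$ at the two ends, and it is defined as usual by analytic continuation from $\beta_i<0$. The poles at integer $\beta_i$ are the open--string states of each brane. We assume that the $\beta_i$ are not integers.

The open--string representation follows from the modular transformation
\begin{equation}
E(a)=\frac\ell\pi\,e^{a^2/2\ell}\sin\frac{\pi a}{\ell}\prod_{n\geq1}\frac{(1-\tilde\rho^ne^{2\pi ia/\ell})(1-\tilde\rho^ne^{-2\pi ia/\ell})}{(1-\tilde\rho^n)^2},\qquad\tilde\rho=e^{-4\pi^2/\ell},
\label{modular}
\end{equation}
because $\cG$ can also be written in terms of theta functions:
\begin{align}
\cG&=\frac{\ell q^2}{4}+\omega_1^2\Big[\log\frac s\ell-h(\ell)\Big]+\int_0^sds'\Big(\frac{k\cdot V}{2}-\frac{\omega_1^2}{s'}\Big),\label{Gopen}\\
h(\ell)&=\frac1{1-e^{2v}}\bigg[\int_0^\ell ds\Big(\Omega(s,2v)-\frac1s+\frac{e^{2v}}{\ell-s}\Big)-\frac{\ell}{1-e^{-2v}}\bigg].\label{h}
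\end{align}
In App.~\ref{app:short} we derive these formulas and show that the $\ell$--integrand of \eqref{main} is $O(\ell^2)$ as $\ell\to0$ along $\cC$. The amplitude is therefore finite at fixed $q$, and by Cauchy's theorem it does not depend on $\ell_0$ or $\delta$.

\subsection{Poles at the boundaries and normalization}
\label{sec:soft}

The double poles of $\cT$ at $s=0$ and $t=0$ cancel. In App.~\ref{app:brane} we find
\begin{equation}
\cT=\frac{R_1}{s}+O(1),\qquad \cT=\frac{R_2}{t}+O(1),\qquad Z R_i=-\big(Z\,X_i+Z'\,Y_i\big).
\label{res}
\end{equation}
The coefficients do not depend on $\ell$. With $B_1=\epsilon_{\mu\nu}D_1^{\mu\nu}+2\sqrt2\,C\cdot u_1$, they are
\begin{align}
X_1&=(k\cdot q_\perp)B_1+2\omega_1\big(2\epsilon_{\mu\nu}u_1^\mu q_\perp^\nu+\sqrt2\,C\cdot q_\perp\big)-\omega_1^2\,\epsilon_{\mu\nu}\eta_\perp^{\mu\nu},\label{X}\\
Y_1&=\omega_1(k\cdot d_1)B_1+2\omega_1^2\big(\epsilon_{\mu\nu}u_1^\mu d_1^\nu+\sqrt2\,C\cdot d_1\big),\label{Y}
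\end{align}
and $X_2$, $Y_2$ follow from \eqref{exchange}. These poles dominate when $k\to0$ at fixed $\ap$ and $q_\perp\neq0$. Eq.~\eqref{fp} then gives
\begin{equation}
\cM=\frac\kappa2\,\chi(q_\perp)\Big(\frac{X_1}{\omega_1^2}+\frac{X_2}{\omega_2^2}\Big)+O(k^0).
\label{soft}
\end{equation}
This is Weinberg's soft factor~\cite{Weinberg} for two BPS particles deflected by $\pm q_\perp$, multiplied by the exact elastic amplitude. The worldsheet calculation gives the NS--NS and the R--R terms of \eqref{main} up to one constant each, independent of the kinematics. We have fixed these two constants by \eqref{soft}.

\section{Field--theory limit of the string amplitude}
\label{sec:ft}

\subsection{Field--theory amplitude}

A D0-brane is a massless particle in eleven dimensions. Let $\natural$ denote the eleventh direction, set $q^\natural=k^\natural=0$, and introduce the null velocities $U_i=(u_i,1)$. Extend $P$ to eleven dimensions and define
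\begin{gather}
P=\omega_2U_1-\omega_1U_2,\qquad Q=2q+\frac{r^2}{\omega_1}U_1-\frac{q^2}{\omega_2}U_2,\\
M=\frac{\big[2P-(\gamma-1)Q\big]\big[2P-(\gamma-1)Q\big]}{q^2r^2}-(\gamma-1)^2\,\frac{PP}{\omega_1^2\omega_2^2}.
\label{M}
\end{gather}
This is the classical five--point amplitude of Refs.~\cite{GR,Luna,Mogull,DHRV} for $U_i^2=0$ and $U_1\cdot U_2=1-\gamma$. It is transverse and traceless. Its Kaluza--Klein reduction is
\begin{equation}
\cM_{\rm wl}=\frac{\kappa^3m_1m_2}{2\sinh v}\,\cP[M],\qquad
\cP[M]\equiv\epsilon_{\mu\nu}\big(M^{\mu\nu}+\tfrac12\eta^{\mu\nu}M^{\natural\natural}\big)+\sqrt2\,C_\mu M^{\mu\natural}.
\label{Mwl}
\end{equation}
For the graviton this is, term by term, the total worldline amplitude of Sect.~5.1 of Ref.~\cite{DVM} at $D=10$. For the dilaton, tracelessness gives $\cP[M]=3M^{\natural\natural}/\sqrt8$, where
\begin{align}
M^{\natural\natural}=\frac{4(\omega_1-\omega_2)^2}{q^2r^2}
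&+(\gamma-1)\frac{4\omega_1(\omega_1-\omega_2)+2(\gamma-1)k\cdot q}{\omega_1^2q^2}\nonumber\\
&+(\gamma-1)\frac{4\omega_2(\omega_2-\omega_1)-2(\gamma-1)k\cdot q}{\omega_2^2r^2}.
\end{align}
This reproduces the sum of the NS--NS and R--R worldline amplitudes of Sect.~5.2 of Ref.~\cite{DVM}. In both cases all $q$--independent terms are included.

\subsection{Separation of the massless poles}

Write the integrand of \eqref{main} as
\begin{equation}
Z\,e^{-\ap\cG}\,\cT=x^{\ap r^2/4}\,y^{\ap q^2/4}\,(1-x)^{-1-\beta_1}(1-y)^{-1-\beta_2}\,W(x,y).
\label{W}
\end{equation}
Let $\cT_\infty$ be the value of $\cT$ at $x=y=0$, and $R_i^\infty$ the value of $R_i$ at $\ell=\infty$. In App.~\ref{app:long} we show that $W$ coincides, on both axes $x=0$ and $y=0$, with
\begin{equation}
W_0=Z_\infty\big[(1-x)(1-y)\,\cT_\infty+x(1-y)\,R_1^\infty+y(1-x)\,R_2^\infty\big].
\label{W0}
\end{equation}
The difference $W-W_0$ is thus of order $xy=e^{-\ell}$ and produces no massless poles.

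The integral with $W_0$ in place of $W$ has no singularities in the half--plane ${\rm Re}\,\ell>0$, so it can be taken over real $s$ and $t$. It is a sum of products of Euler integrals, and equals
\begin{equation}
\kappa^3m_1m_2\,F_1F_2\,\frac{Z_\infty}{4}\bigg[\frac{4\cT_\infty}{q^2r^2}-\frac{R_1^\infty}{\omega_1^2q^2}-\frac{R_2^\infty}{\omega_2^2r^2}\bigg],
\label{euler}
\end{equation}
where
\begin{equation}
F_1=\frac{\Gamma(1+\frac{\ap}{4}r^2)\,\Gamma(1-\ap\omega_1^2)}{\Gamma(1+\frac{\ap}{4}r^2-\ap\omega_1^2)},\qquad
F_2=\frac{\Gamma(1+\frac{\ap}{4}q^2)\,\Gamma(1-\ap\omega_2^2)}{\Gamma(1+\frac{\ap}{4}q^2-\ap\omega_2^2)} .
\end{equation}
The coefficients are computed in App.~\ref{app:long}. In terms of the eleven--dimensional vector $V_\infty=p-P/(\gamma-1)$ and of a scalar $L$ defined there, they read
\begin{align}
\cT_\infty&=\cP[V_\infty V_\infty]-(k\cdot q)\,L,\nonumber\\
R_1^\infty&=-2\cP\big[\omega_1(U_1V_\infty+V_\infty U_1)+(k\cdot q)\,U_1U_1\big]-2\omega_1^2L,\label{coeffs}\\
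R_2^\infty&=+2\cP\big[\omega_2(U_2V_\infty+V_\infty U_2)+(k\cdot q)\,U_2U_2\big]+2\omega_2^2L.\nonumber
\end{align}
Using $2k\cdot q=r^2-q^2$, we see that $L$ cancels in \eqref{euler}, and that the square bracket there equals
\begin{equation}
\cP\bigg[\frac1{q^2r^2}\Big(2V_\infty+\frac{r^2U_1}{\omega_1}-\frac{q^2U_2}{\omega_2}\Big)^{\otimes2}-\Big(\frac{U_1}{\omega_1}-\frac{U_2}{\omega_2}\Big)^{\otimes2}\bigg]=\frac{\cP[M]}{(\gamma-1)^2}.
\end{equation}
No term has been dropped, apart from multiples of $k$ that vanish against the polarizations. We obtain
\begin{equation}
\cM=F_1F_2\,\cM_{\rm wl}+\cR ,
\label{decomp}
\end{equation}
where $\cR$ is the integral \eqref{main} with $W$ replaced by $W-W_0$.

\subsection{The $q$--independent terms}

In App.~\ref{app:rem} we show that $\cR=O(\ap)$ at fixed $q$, $k$ and $v$. Since $F_1F_2\to1$, it follows that
\begin{equation}
\lim_{\ap\to0}\cM=\cM_{\rm wl}\qquad\text{for every }q_\perp .
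\label{limit}
\end{equation}
The string and the worldline amplitudes therefore agree in their $q$--independent terms as well. These terms are exactly the ones that make $\cM_{\rm wl}$ vanish at large $q_\perp$, as is clear from \eqref{euler}.

We can also see why they are missed when only long cylinders are kept. Before the integration by parts of App.~\ref{app:NS}, the integrand contains the double pole $2\epsilon_{\mu\nu}D_1^{\mu\nu}/(\ap s^2)$. Its integral over $s$ has a pole at $\beta_1=0$, whose residue is the derivative of the other factors at fixed $t$. This derivative acts on $Z$. Because $Z$ vanishes at $\ell=0$, we have $\int_\cC d\ell\,\partial_\ell Z=Z_\infty$, and we find the contribution
\begin{equation}
-\frac{\kappa^3m_1m_2Z_\infty}{8}\,\frac{\epsilon_{\mu\nu}D_1^{\mu\nu}}{\omega_1^2}.
\end{equation}
This is the $U_1U_1$ part of the last term of \eqref{M}. It comes from the entire tower of massive closed strings, and it is lost if $Z$ is replaced by $Z_\infty$. The same replacement creates a spurious $1/(\omega_1\omega_2)$ term at $x=y=1$, where the true integrand vanishes.

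The argument requires the full superstring. In the bosonic string, or in the NS--NS sector alone, the open--string tachyon makes the integral at fixed $q$ diverge at $\ell=0$.

\section{String corrections}
\label{sec:corr}

\subsection{Large impact parameter}

Let $\mu_0=\min(|\omega_1|,|\omega_2|)/\sinh v$. The massless poles give contributions to $A(b)$ that fall off as $e^{-\mu_0|b|}$. In App.~\ref{app:rem} we show that, at fixed $k$, $v$ and $\ap$ and for some integer $n$,
\begin{equation}
A(b)=\int\frac{d^8q_\perp}{(2\pi)^8}\,e^{iq\cdot b}\,F_1F_2\,\cM_{\rm wl}+O\Big(|b|^n\,e^{-|b|\sqrt{\mu_0^2+4/\ap}}\Big),\qquad |b|\to\infty .
\label{largeb}
\end{equation}
The error is of the size of the exchange of the first massive closed string. The long--range waveform is thus known to all orders in $\ap$, and the correction factor is the same for the graviton, the dilaton and the one--form. Its expansion begins with
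\begin{equation}
F_1F_2=1+\frac{\pi^2\ap^2}{24}\big(\omega_1^2r^2+\omega_2^2q^2\big)+O(\ap^3),
\end{equation}
at the order expected from the curvature--squared couplings of a D-brane~\cite{BBG}.

\subsection{The correction of order $\ap$}

At fixed $q$ the first correction comes instead from $\cR$. We find in App.~\ref{app:rem}
\begin{equation}
\cM=\cM_{\rm wl}+\frac{\kappa^3m_1m_2\,\ap}{16}\sum_{i=1,2}\frac{c(v)\,X_i+c'(v)\,Y_i}{\omega_i^2}+O(\ap^2),\qquad
c(v)=\int_\cC d\ell\,(Z-Z_\infty).
\label{firstcorr}
\end{equation}
The correction is linear in $q_\perp$, so it is supported at $b=0$. The same function $c(v)$ gives the contact term $\kappa^2m_1m_2\,\ap c(v)/8$ of the elastic amplitude \eqref{elastic}. As a check, take $\epsilon_{\mu\nu}=k_{(\mu}\theta_{\nu)}$ with $k\cdot\theta=0$, and $C\propto k$. Then $X_1/\omega_1^2=-2\theta\cdot p_\perp$ and $Y_1/\omega_1^2=\theta\cdot P/\sinh v$. Both are odd under \eqref{exchange}, so the sum is gauge invariant.

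The coefficient $c(v)$ never vanishes. By \eqref{modular}, the real poles of $Z$ lie at $\ell=2v/n$ with $n$ odd, and their residues are $\ell^5(2\pi^4v)^{-1}\prod_{j\geq1}(1+\tilde\rho^j)^8(1-\tilde\rho^j)^{-8}$. Hence
\begin{equation}
{\rm Im}\,c(v)=\frac{16v^4}{\pi^3}\sum_{n\ {\rm odd}}\frac1{n^5}\prod_{j\geq1}\coth^8\frac{\pi^2jn}{v}>0 .
\end{equation}
Up to normalization, this is the pair--creation probability of Ref.~\cite{Bachas} integrated over $b$. The stretched open strings therefore do affect the amplitude at $b=0$, but only from order $\ap$ on.

\section{Conclusions and Outlook}
\label{sec:concl}

We have obtained the annulus amplitude for all massless radiation from two type IIA D0-branes in closed form. Its field--theory limit is the eleven--dimensional five--point amplitude at every momentum transfer, which settles the question of the terms at $b=0$ raised in Ref.~\cite{DVM}. Beyond this limit, the massless exchanges are dressed by two disk form factors, and the remaining contributions have the range of the string length.

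Our analysis is at leading order in the string coupling, and the estimates hold at fixed velocity. They are not uniform as $v\to0$, where the stretched strings become light and the branes are described by matrix quantum mechanics~\cite{DKPS}. Eqs.~\eqref{modular}--\eqref{h} are suited to that regime, and it would be interesting to compare them with the one--loop currents of the matrix model. One could also include the spin of the branes by inserting broken supercharges, as in Ref.~\cite{MSS}.

\appendix

\section{Calculation of the string amplitude}
\label{app:amp}

In the light--cone boundary states of Ref.~\cite{GG} both light--cone directions are Dirichlet. Following Ref.~\cite{MSS}, we place the plane of $u_1$ and $u_2$ among the other eight directions by analytic continuation. Thus $p^+=\lambda\cdot p$, where $\lambda$ is a complex null vector orthogonal to $u_1$ and $u_2$. We take $\lambda\cdot k=0$ and $\lambda\cdot q\neq0$. For an NS--NS polarization $\epsilon_\mu\tilde\epsilon_\nu$ we also take $\lambda\cdot\epsilon=\lambda\cdot\tilde\epsilon=0$. Since $\lambda$ lives in eight dimensions, these conditions can be met for generic kinematics.

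The bra is the boundary state of the first brane. The ket is that of the second brane, propagated along the cylinder. They satisfy
\begin{align}
\text{bra:}\quad &a_n^\dagger=D_1\tilde a_n, &&\tilde a_n^\dagger=D_1a_n, &&S_n=\slashed u_1\tilde S_{-n},\label{bra}\\
\text{ket:}\quad &a_n=\rho^nD_2\tilde a_n^\dagger, &&\tilde a_n=\rho^nD_2a_n^\dagger, &&S_n=\rho^n\slashed u_2\tilde S_{-n},\label{ket}
\end{align}
with $n\geq1$ for the bosons and $n\in\mathbb Z$ for the fermions. Here $[a_m^\mu,a_n^{\dagger\nu}]=\eta^{\mu\nu}\delta_{mn}$ and $\{S^a_m,S^b_n\}=\delta^{ab}\delta_{m+n}$. The usual factor of $i$ in the fermionic conditions is absorbed in $u_i^2=-1$. The overlap of the two states, times the Jacobian $1/\sinh v$ from longitudinal momentum conservation, is proportional to $Z$~\cite{GG,MSS}. We divide by this overlap in all correlators. Both states are Gaussian, so Wick's theorem applies.

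We use the standard expansions, valid for $|\rho|<|x|<1$,
\begin{equation}
\Omega(s,a)=\sum_{n\in\mathbb Z}\frac{x^n}{1-\rho^ne^{-a}},\qquad
\zeta(a)=\frac12\coth\frac a2+\sum_{n\geq1}\Big(\frac{\rho^n}{e^{a}-\rho^n}-\frac{\rho^n}{e^{-a}-\rho^n}\Big).
\label{kron}
\end{equation}
With $\Delta_n=1-2\gamma\rho^n+\rho^{2n}$ and $K_\infty=(u_2u_2-u_1u_1)/(2\sinh^2v)$, they give
\begin{equation}
K=K_\infty+\sum_{n\geq1}\big(x^nG_{1,n}-y^nG_{2,n}\big),\qquad
N=\sum_{n\in\mathbb Z}x^n\,\frac{u_1-\rho^nu_2}{\Delta_n},\qquad
\sum_{n\in\mathbb Z}\frac{\rho^n}{\Delta_n}=-\frac{\zeta(v)}{\sinh v}.
\label{series}
\end{equation}

\subsection{Bosonic modes}

The conditions \eqref{bra} and \eqref{ket} are solved by
\begin{equation}
\vev{a_n^\dagger\tilde a_n^\dagger}=G_{1,n},\qquad \vev{a_n\tilde a_n}=\rho^nG_{2,n},\qquad \vev{a_n^\dagger a_n}=\vev{\tilde a_n^\dagger\tilde a_n}=G_{0,n}.
\end{equation}
Indeed, they require $G_{1,n}=D_1(1+G_{0,n}^T)$ and $G_{0,n}=\rho^nG_{1,n}D_2=\rho^nD_1G_{2,n}$, which is \eqref{Gn}. The oscillator part of $ik\cdot X$ is
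\begin{equation}
\sum_{n\geq1}\sqrt{\frac{\ap}{2n}}\;k\cdot\big(a_n^\dagger z^n+\tilde a_n^\dagger\bar z^n-a_nz^{-n}-\tilde a_n\bar z^{-n}\big),\qquad |z|^2=x .
\end{equation}
The expectation value of its normal--ordered exponential, times the zero--mode factor $x^{\ap r^2/4}y^{\ap q^2/4}$, is $e^{-\ap\cG}$.

Next consider
\begin{equation}
\Pi=\frac{2i}{\ap}\,z\partial_zX=\hat p+\sum_{n\geq1}\sqrt{\frac{2n}{\ap}}\big(a_nz^{-n}+a_n^\dagger z^n\big).
\end{equation}
Its zero mode and its contraction with the exponential add up to
\begin{equation}
p+\sum_{n\geq1}\big(x^nG_{1,n}-y^nG_{2,n}+G_{0,n}^T-G_{0,n}\big)k=p_\perp+Kk+\frac{\zeta(2v)}{\sinh v}P .
\label{Pi}
\end{equation}
Here we used two identities. The constraints in \eqref{FT} give $p-p_\perp=K_\infty k+\gamma P/(2\sinh^2v)$, and \eqref{kron} gives $\sum_n(G_{0,n}^T-G_{0,n})k=[\zeta(2v)-\frac12\coth v]P/\sinh v$. The right--moving operator $\tilde\Pi$ gives the same result. The contraction between the two is
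\begin{equation}
\vev{\Pi\,\tilde\Pi}_c=\frac2{\ap}\sum_{n\geq1}n\big(x^nG_{1,n}+y^nG_{2,n}\big)=-\frac2{\ap}\,\partial_sK ,
\label{PiPi}
\end{equation}
where the derivative is at fixed $\ell$.

\subsection{Fermionic modes}

Let $g_n^{a\dot b}=\vev{S^a_{-n}\tilde S^{\dot b}_{-n}}$. Moving $S_n$ to the bra in one case and to the ket in the other, we get
\begin{equation}
\vev{S_n^aS_{-n}^b}=-(g_n\slashed u_1)^{ba},\qquad \vev{S_{-n}^bS_n^a}=\rho^n(g_n\slashed u_2)^{ba}.
\end{equation}
The sum is $\delta^{ab}$, so that $g_n=(\rho^n\slashed u_2-\slashed u_1)^{-1}=(\slashed u_1-\rho^n\slashed u_2)/\Delta_n$. For the fields $S=\sum_nS_nz^{-n}$ and $\tilde S=\sum_n\tilde S_n\bar z^{-n}$, Eq.~\eqref{series} then gives
\begin{equation}
\vev{S^a\tilde S^{\dot b}}=\slashed N^{a\dot b},\qquad \vev{S^{[a}S^{b]}}=-\frac{\zeta(v)}{2\sinh v}\,[\slashed u_1,\slashed u_2]^{ab}.
\label{SS}
\end{equation}
The self--contraction of $\tilde S$ has the same form.

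\subsection{NS--NS emission}
\label{app:NS}

The vertex operator is $\mathsf B(\epsilon)\tilde{\mathsf B}(\tilde\epsilon)e^{ik\cdot X}$, where~\cite{GSW}
\begin{equation}
\mathsf B(\epsilon)=\epsilon\cdot\Pi+j,\qquad j=\tfrac14\,S\slashed k\slashed\epsilon S .
\end{equation}
From \eqref{SS}, with traces over $8\times8$ matrices,
\begin{align}
\vev{j}&=\frac{\zeta(v)}{4\sinh v}\,{\rm tr}\big(\slashed k\slashed\epsilon\slashed u_1\slashed u_2\big)=-\frac{2\zeta(v)}{\sinh v}\,\epsilon\cdot P,\\
\vev{j\tilde\jmath}_c&=\tfrac18\,{\rm tr}\big(\slashed k\slashed\epsilon\slashed N\slashed k\slashed{\tilde\epsilon}\slashed N\big)=2(k\cdot N)^2\,\epsilon\cdot\tilde\epsilon .
\end{align}
In the second line we used $\slashed k\slashed\epsilon\slashed N\slashed k=2(k\cdot N)\slashed k\slashed\epsilon$. Since $Z'/Z=4\zeta(v)-2\zeta(2v)$, the first line combines with \eqref{Pi} into
\begin{equation}
\vev{\mathsf B(\epsilon)\,e^{ik\cdot X}}=(\epsilon\cdot V)\,e^{-\ap\cG}.
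\label{onept}
\end{equation}
The full correlator is therefore
\begin{equation}
e^{-\ap\cG}\,\epsilon_\mu\tilde\epsilon_\nu\Big[VV-\frac2{\ap}\partial_sK+2(k\cdot N)^2\eta\Big]^{\mu\nu}.
\end{equation}
We integrate the middle term by parts at fixed $\ell$, as in Ref.~\cite{HINS}. There are no boundary terms, by analytic continuation in $\beta_i$. With \eqref{dG} we obtain \eqref{T}. This tensor is symmetric, so the Kalb--Ramond field is not emitted.

\subsection{R--R emission}

The vertex operator is $\mathsf F(\psi)\tilde{\mathsf F}(\tilde\psi)e^{ik\cdot X}$, where $\psi$ and $\tilde\psi$ are ten--dimensional Weyl spinors annihilated by $\slashed k$. The fermionic vertex $\mathsf F$ has terms linear and cubic in $S$. We need only two of its properties~\cite{GSW}. First, the supercharge $\sqrt{2p^+}\,S_0$ maps it to the bosonic vertex. For any spinor $\varepsilon$ with $\slashed\lambda\varepsilon=0$ this means
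\begin{equation}
\varepsilon^a\frac{\partial\mathsf F(\psi)}{\partial S^a}\propto(p^+)^{-1/2}\,\mathsf B(\bar\psi\Gamma^\mu\varepsilon).
\label{susy}
\end{equation}
Second, if $\slashed\lambda\tilde\psi=0$, then $\tilde{\mathsf F}(\tilde\psi)\propto(p^+)^{1/2}\,\tilde\psi\cdot\tilde S$. The constants of proportionality are numerical.

Take $\slashed\lambda\tilde\psi=0$. By Wick's theorem the single field $\tilde S$ must be contracted with one $S$ in $\mathsf F$. By \eqref{SS} this acts as the derivative \eqref{susy} with $\varepsilon=\slashed N\tilde\psi$, which is annihilated by $\slashed\lambda$ because $\lambda\cdot N=0$. Eq.~\eqref{onept} then gives
\begin{equation}
\vev{\mathsf F(\psi)\tilde{\mathsf F}(\tilde\psi)\,e^{ik\cdot X}}\propto\bar\psi\,\slashed V\slashed N\,\tilde\psi\;e^{-\ap\cG}.
\label{RR}
\end{equation}
The amplitude is linear in $\tilde\psi$ and, by Lorentz invariance, independent of $\lambda$. For generic $k$, the vector $\lambda$ ranges over the null vectors of a seven--dimensional space. The eight solutions of $\slashed k\tilde\psi=0$ form an irreducible representation of the corresponding ${\rm Spin}(7)$, so they are spanned by those annihilated by some $\slashed\lambda$. Hence \eqref{RR} gives the amplitude for all $\tilde\psi$.

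The bispinor $\tilde\psi\bar\psi$ is the sum of the two--form and four--form field strengths. Only the two--form has a nonzero trace with $\slashed V\slashed N$, so the three--form is not emitted. For the one--form we get $(k_\mu C_\nu-k_\nu C_\mu)N^\mu V^\nu=\frac12C\cdot J$.

\section{The integrand at the boundaries of moduli space}
\label{app:limits}

\subsection{Vertex close to a brane}
\label{app:brane}

As $s\to0$ we have $\Omega(s,a)=1/s+\zeta(a)+O(s)$ and $\zeta(s)=1/s+O(s)$. Therefore, up to $O(s)$,
\begin{equation}
K=\frac{D_1}{s}+K_0,\qquad N=\frac{u_1}{s}+N_0,\qquad V=\frac{D_1k}{s}+V_0 .
\end{equation}
Using $P=-\sinh v\,[\omega_1d_1+(k\cdot d_1)u_1]$, the constant terms are
\begin{gather}
K_0=\zeta(2v)(u_1d_1+d_1u_1)-\tfrac12\eta_\perp,\qquad N_0=\zeta(v)\,d_1,\nonumber\\
V_0=q_\perp+2\zeta(v)(k\cdot d_1)\,u_1+2[\zeta(v)-\zeta(2v)]\,\omega_1d_1 .
\label{const}
\end{gather}
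We have $k\cdot D_1k=2\omega_1^2$, and against the polarizations $D_1k$ can be replaced by $-2\omega_1u_1$. The coefficient of $1/s^2$ in $T$ is then $4\omega_1^2u_1u_1-2\omega_1^2D_1+2\omega_1^2\eta=0$. In $J$ it is $2(2\omega_1^2u_1-2\omega_1^2u_1)=0$. The coefficients of $1/s$ are
\begin{align}
T:&\quad-2\omega_1(u_1V_0+V_0u_1)-2\omega_1^2K_0-(k\cdot V_0)D_1-4\omega_1(k\cdot N_0)\,\eta,\nonumber\\
J:&\quad-2\big[\omega_1V_0+2\omega_1(k\cdot N_0)u_1+2\omega_1^2N_0+(k\cdot V_0)u_1\big].
\label{simple}
\end{align}
Now insert \eqref{const} and $k\cdot V_0=k\cdot q_\perp-2\zeta(2v)\,\omega_1\,k\cdot d_1$. The theta functions appear only in the combination $4\zeta(v)-2\zeta(2v)=Z'/Z$, and we obtain \eqref{res}--\eqref{Y}. The limit $t\to0$ follows from \eqref{exchange}.

\subsection{Short cylinders}
\label{app:short}

Let $\nu_n=(\rho^{-n}e^{2v}-1)^{-1}+(\rho^{-n}e^{-2v}-1)^{-1}$, so that $(G_{0,n}+G_{0,n}^T)u_1=\nu_nu_1$. At $x=1$ the $n$th numerator in \eqref{G} is
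\begin{equation}
k\cdot\big(D_1+G_{0,n}D_1+D_1G_{0,n}-2G_{0,n}\big)k=2\omega_1^2(1+\nu_n).
\end{equation}
It follows that $\cG=\ell q^2/4+\omega_1^2[\log(s/\ell)-h]+O(s)$, with $h=\sum_{n\geq1}\nu_n/n-\log\ell$. Together with \eqref{dG} this is \eqref{Gopen}. Integrating the series \eqref{kron} term by term gives, for $\sigma\to0$,
\begin{equation}
\int_\sigma^{\ell-\sigma}ds\,\Omega(s,2v)=\frac{\ell}{1-e^{-2v}}+(1-e^{2v})\Big[\log\frac1\sigma+\sum_{n\geq1}\frac{\nu_n}{n}\Big]+o(1),
\end{equation}
which is \eqref{h}.

Now let $\ell\to0$ with ${\rm Im}(1/\ell)=\delta$. For fixed real $a\neq0$, the functions $\sin(\pi a/\ell)$ and $1/\sin(\pi a/\ell)$ stay bounded, while $\tilde\rho$ vanishes exponentially. From \eqref{modular},
\begin{align}
Z&=\Big(\frac\ell\pi\Big)^3\frac{\sin^4(\pi v/\ell)}{\sin(2\pi v/\ell)}\,[1+O(\tilde\rho)],\nonumber\\
\ell\,\Omega(\xi\ell,a)&=\pi e^{\xi a}\big[\cot\pi\xi+\cot(\pi a/\ell)\big]+O(\tilde\rho),\\
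\ell\,\zeta(a)&=a+\pi\cot(\pi a/\ell)+O(\tilde\rho).\nonumber
\end{align}
The last formula also holds for $a=\xi\ell$. These estimates are uniform for $\xi$ in a complex neighbourhood of $[0,1]$. Thus $Z=O(\ell^3)$, and $\ell K$, $\ell N$ and $\ell V$ are bounded apart from their simple poles at $\xi=0,1$. By \eqref{h} the function $h$ is bounded, and by \eqref{Gopen} so is $\cG-\omega_1^2\log\xi-\omega_2^2\log(1-\xi)$. Since $\cT$ has only simple poles,
\begin{equation}
\varphi_\ell(\xi)\equiv\xi^{1+\beta_1}(1-\xi)^{1+\beta_2}\,\ell\,Z\,e^{-\ap\cG}\,\cT=O(\ell^2)
\label{phi}
\end{equation}
and $\varphi_\ell$ is holomorphic in that neighbourhood. By Cauchy's estimate the same bound holds for its $\xi$--derivatives.

\subsection{Long cylinders}
\label{app:long}

Let $\hat x=x/(1-x)$ and $\hat y=y/(1-y)$. The series \eqref{series} and \eqref{G} give
\begin{align}
K&=K_\infty+\hat xD_1-\hat yD_2+\dots, &N&=N_\infty+\hat xu_1-\hat yu_2+\dots,\nonumber\\
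V&=V_\infty+(\hat xD_1-\hat yD_2)k+\dots, &\cG&=\tfrac14(sr^2+tq^2)+\omega_1^2\log(1-x)+\omega_2^2\log(1-y)+\dots,
\label{long}
\end{align}
where
\begin{equation}
N_\infty=\frac{u_2-u_1}{2(\gamma-1)},\qquad V_\infty=p-\frac{P}{\gamma-1}.
\end{equation}
The dots stand for series whose $n$th term is $O(\rho^n)$ and whose denominators do not vanish for $|\rho|<e^{-2v}$. They are holomorphic near the compact set $\Sigma=\{0\leq x,y\leq1,\ xy\leq e^{-\ell_0}\}$, and they vanish at $\rho=0$. Since $\cT$ has only simple poles, the function $W$ of \eqref{W} is holomorphic near $\Sigma$.

At $y=0$ the dots are absent. The term $\hat x^2$ in $\cT$ cancels as in App.~\ref{app:brane}, leaving $\cT=\cT_\infty+\hat xR_1^\infty$. Likewise $\cT=\cT_\infty+\hat yR_2^\infty$ at $x=0$. So $W=W_0$ on both axes, and
\begin{equation}
W-W_0=xy\,\Psi(x,y),\qquad\Psi\text{ holomorphic near }\Sigma .
\label{Psi}
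\end{equation}
The residue $R_1^\infty$ is given by \eqref{simple} with $K_\infty$, $N_\infty$, $V_\infty$ in place of $K_0$, $N_0$, $V_0$. We have $k\cdot V_\infty=k\cdot q$ and $2k\cdot N_\infty=(\omega_1-\omega_2)/(\gamma-1)=V_\infty^\natural$. Setting $L=\epsilon_{\mu\nu}K_\infty^{\mu\nu}+2\sqrt2\,C\cdot N_\infty$, we obtain \eqref{coeffs}. Finally, \eqref{euler} follows from
\begin{equation}
\int_0^1dx\,x^{\ap r^2/4-1}(1-x)^{-\beta_1}=\frac{4F_1}{\ap r^2},\qquad
\int_0^1dx\,x^{\ap r^2/4}(1-x)^{-1-\beta_1}=-\frac{F_1}{\beta_1},
\end{equation}
and from the analogous integrals over $y$.

\section{Estimates of the remainder}
\label{app:rem}

For a smooth function $\varphi$, define by analytic continuation in $\beta_i$
\begin{equation}
I[\varphi]=\int_0^1d\xi\;\xi^{-1-\beta_1}(1-\xi)^{-1-\beta_2}\,\varphi(\xi).
\end{equation}
Subtracting Taylor polynomials at the two ends shows that $I[\varphi]$ is bounded by finitely many derivatives of $\varphi$ on $[0,1]$. For small $\beta_i$ it is enough to subtract $(1-\xi)\varphi(0)+\xi\varphi(1)$, and we get
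\begin{equation}
I[\varphi]=-\frac{\varphi(0)}{\beta_1}-\frac{\varphi(1)}{\beta_2}+O\big(\|\varphi\|_{C^1}\big).
\label{fp}
\end{equation}
Let $\varphi^0_\ell$ be the function \eqref{phi} with $W_0$ in place of $W$. Then
\begin{equation}
\cR=\kappa^3m_1m_2\Big(\frac{\ap}{4}\Big)^2\int_\cC d\ell\;I\big[\varphi_\ell-\varphi_\ell^0\big].
\label{Rint}
\end{equation}
As $\ell\to0$ we have $\varphi_\ell=O(\ell^2)$ and $\varphi^0_\ell=O(\ell^{-\beta_1-\beta_2})$, so this integral converges for $\beta_1+\beta_2<1$.

\subsection{The limit $\ap\to0$}

Fix $q$, $k$ and $v$, and take $\ap$ small enough that $\beta_1+\beta_2<\frac14$. The $C^1$ norms of $\varphi_\ell-\varphi^0_\ell$ and of its $\ap$--derivative then have an integrable bound that does not depend on $\ap$. On $\cC_0$ the bound is a constant times $|\ell|^{-1/2}$, by App.~\ref{app:short}. For $\ell\geq\ell_0$ it is a polynomial in $\ell$ times $e^{-\ell}$, by \eqref{Psi}. We may therefore use \eqref{fp} under the integral and set $\ap=0$ in the endpoint values. Both steps make an error of order $\ap^2$ in $\cR$. At $\ap=0$, Eq.~\eqref{res} gives
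\begin{equation}
(\varphi_\ell-\varphi^0_\ell)(0)=ZR_1-Z_\infty R_1^\infty=-(Z-Z_\infty)X_1-(Z'-Z'_\infty)Y_1 ,
\end{equation}
and similarly at $\xi=1$. Hence
\begin{equation}
\cR=\frac{\kappa^3m_1m_2\,\ap}{16}\sum_{i=1,2}\frac{c(v)X_i+c'(v)Y_i}{\omega_i^2}+O(\ap^2).
\end{equation}
Since $F_1F_2=1+O(\ap^2)$, this proves \eqref{limit} and \eqref{firstcorr}.

\subsection{The limit $|b|\to\infty$}

The functions $W$ and $W_0$ are polynomials of degree two in $q_\perp$. The remaining dependence on $q_\perp$ is Gaussian, because
\begin{equation}
sr^2+tq^2=\ell\big[(q_\perp+\xi k_\perp)^2+\mu^2\big],\qquad
\mu^2=\xi(1-\xi)k_\perp^2+\frac{\xi\omega_2^2+(1-\xi)\omega_1^2}{\sinh^2v}\geq\mu_0^2 .
\end{equation}
The Fourier transform \eqref{FT} thus produces a polynomial in $b$ and $1/\ell$, multiplied by
\begin{equation}
(\pi\ap\ell)^{-4}\exp\Big(-\frac{b^2}{\ap\ell}-\frac{\ap\ell\mu^2}{4}-i\xi\,k\cdot b\Big).
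\end{equation}
For $b\neq0$ this factor makes \eqref{Rint} converge at $\ell=0$ for all $\beta_i$, so the restriction $\beta_1+\beta_2<1$ is removed by analytic continuation. The $\xi$--derivatives needed to bound $I$ bring down only powers of $|b|$ and $\ell$.

On $\cC_0$ we have ${\rm Re}(1/\ell)\geq1/\ell_0$, so this part of the contour contributes at most a power of $|b|$ times $e^{-b^2/\ap\ell_0}$. For $\ell\geq\ell_0$, Eq.~\eqref{Psi} supplies an extra factor $e^{-\ell}$. The contribution of this region is bounded by a power of $|b|$ times
\begin{equation}
\int_{\ell_0}^\infty d\ell\;\ell^{\,j}\exp\Big[-\frac{b^2}{\ap\ell}-\ell\Big(1+\frac{\ap\mu_0^2}{4}\Big)\Big]=O\Big(|b|^{\,j+1/2}\,e^{-|b|\sqrt{\mu_0^2+4/\ap}}\Big)
\end{equation}
for some integer $j$, by the large--argument behaviour of the Bessel function $K_{j+1}$. This proves \eqref{largeb}.

\end{document}
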